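\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\al}{\alpha_2}

\title{A short proof of a near-linear Chv\'atal--Erd\H{o}s condition\\
for Hamilton cycles in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_2(a)$ be the smallest strong connectivity that forces a Hamilton cycle in a digraph in which any $a+1$ vertices span a directed $2$-cycle. Li and Ning recently showed that $f_2(a)=O\bigl(a(\log a)^4/(\log\log a)^2\bigr)$. We give a short proof of the stronger bound $f_2(a)=O\bigl(a(\log a/\log\log a)^3\bigr)$. We keep their absorbing cycles. A small gadget, found greedily in outneighbourhoods, replaces their logarithmically many rounds of merging, and a direct search between two vertices replaces their analysis of separations.
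\end{abstract}

\section{Introduction}

Graphs and digraphs in this paper are finite and have no loops or multiple edges, although a digraph may contain two opposite arcs. Paths and cycles in digraphs are directed, and a \emph{Hamilton cycle} is one that visits every vertex. Logarithms are natural unless a base is shown.

By a theorem of Chv\'atal and Erd\H{o}s~\cite{CE}, a graph on at least three vertices has a Hamilton cycle as soon as its connectivity is at least its independence number $\alpha$. For the directed version of this problem, associate with a digraph $D$ the graph $G_2(D)$ on $V(D)$ whose edges are the pairs joined by arcs in both directions, and put $\al(D)=\alpha(G_2(D))$. Call $D$ \emph{$k$-strongly connected} if it has more than $k$ vertices and stays strongly connected after the deletion of any set of fewer than $k$ vertices, and write $\kappa(D)$ for the largest such $k$. Then $f_2(a)$ denotes the smallest positive integer such that $\kappa(D)\ge f_2(a)$ and $\al(D)\le a$ together force a Hamilton cycle.

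Complete bipartite digraphs show that $f_2(a)\ge a$, and a conjecture of Jackson and Ordaz~\cite{JO} predicts that $f_2(a)\le a+1$. The first upper bound, $2^a(a+2)!$, is due to Jackson~\cite{Jackson}, and K\"uhn and Osthus~\cite{KO} raised the question of a polynomial one. Ai and Shi~\cite{AiShi} answered it with the bound $2a^3+2$, which they later improved to $12000a^2$. Li and Ning~\cite{LN} then proved that
\begin{equation}\label{eq:LN}
f_2(a)=O\!\left(\frac{a(\log a)^4}{(\log\log a)^2}\right).
\end{equation}
The purpose of this paper is to give a simpler proof of~\eqref{eq:LN}. The proof also saves a factor of order $\log a\,\log\log a$.

\begin{theorem}\label{thm:asymptotic}
For every integer $a\ge3$,
\[
f_2(a)\le 2^{17}a\left(\frac{\log a}{\log\log a}\right)^3.
\]
\end{theorem}

Since $\log a\,\log\log a>1/10$ for $a\ge3$, this contains~\eqref{eq:LN}. As in~\cite{LN}, the theorem comes from a bound with a free parameter, which is half the length of the cycles used for absorption.

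\begin{theorem}\label{thm:quantitative}
If $a\ge2$ and $k\ge2$ are integers and $3\nmid k$, then
\[
f_2(a)\le 2(k-1)a^{\frac{k}{k-1}}+2^{12}k^3a.
\]
\end{theorem}

This also implies the parametrised bound of Li and Ning, as we check at the end of Section~\ref{sec:proofs}.

\medskip\noindent\textbf{Proof sketch and relation to earlier work.}
The absorbing scheme is that of Li and Ning~\cite{LN}. Cover all but a few vertices by disjoint $2k$-cycles of $G_2(D)$, and split each cycle at random into a \emph{retained edge} and a path on the other $2k-2$ vertices, which we call a \emph{segment}. The vertices outside the segments can be covered by $O(a)$ paths containing all retained edges. These paths are joined into one cycle through whole segments, and each unused segment is then inserted at its retained edge. Nearly all the work lies in the joining, which we simplify in three ways.

\begin{enumerate}
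\item Menger's theorem gives no control over which vertices are paired. For this reason, the paths in~\cite{LN} are merged in about $\log_2a$ rounds, each with its own colour class of segments. We reserve a set of at most $6a$ vertices that turns \emph{any} pairing into a single cycle (Lemma~\ref{lem:router}), so two colours suffice. This gadget is a variant of the Hamilton routers of Bowtell, Montgomery, M\"uyesser and Pokrovskiy~\cite{BMMP}; see also~\cite{Muyesser}. Our observation is that here it can be found greedily, because any $2a+1$ outneighbours of a vertex contain a three-vertex path of $G_2(D)$.

\item We confine the endpoints of the covering paths to a set of at most $2a$ vertices fixed before the random choice (Lemma~\ref{lem:ends}). Thus only $O(a^2)$ pairs of vertices need to be connected, and no degree estimates are required.

\item For one such pair, we grow an independent set of reachable vertices, exposing at most two cycles per step. At most $a$ successful steps are needed to reach the target. Growing an independent set by exposing cycles, and the role of the condition $3\nmid k$, are ideas from~\cite{LN}. However, the saving in the first item lets us discard every exposed cycle. We therefore need neither the encoding of separations by words, nor the case analysis of their sides, nor negative association. We pass from one path to many disjoint paths by a standard thinning argument, close to the random deletion used by Censor-Hillel et al.~\cite{CGGHK} and by Ai and Shi~\cite{AiShi}.
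\end{enumerate}

The only results used without proof are the theorems of Hall and Menger and a classical bound on cycle--complete Ramsey numbers.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:preliminaries} contains the quoted results and the two deterministic lemmas. The random choice of segments is analysed in Section~\ref{sec:selection}, and the theorems are deduced in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:preliminaries}

Undefined terms are as in~\cite{BG,BM}. Disjoint always means vertex-disjoint. A \emph{path cover} is a family of disjoint paths, possibly single vertices, that together contain all vertices. Note that a path of $G_2(D)$ can be traversed in either direction in $D$, and that every vertex of $D$ has at least $\kappa(D)$ outneighbours.

\begin{theorem}[Hall; see~\cite{BM}]\label{thm:hall}
A bipartite graph with parts $J$ and $I$ has a matching covering $J$ if every $J'\subseteq J$ has at least $|J'|$ neighbours in $I$.
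\end{theorem}

\begin{theorem}[Menger; see~\cite{BG}]\label{thm:menger}
Let $X$ and $Y$ be disjoint vertex sets in a digraph. If no set of fewer than $q$ vertices meets all $X$--$Y$ paths, then there are $q$ disjoint $X$--$Y$ paths.
\end{theorem}

The Ramsey number $r(C_m,K_n)$ is the least order that forces a graph to contain a cycle of length $m$ or an independent set of size $n$.

\begin{theorem}[Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}]\label{thm:efrs}
For $m\ge3$, $n\ge2$ and $d=\lfloor(m-1)/2\rfloor$,
\[
r(C_m,K_n)\le\bigl\lceil(m-2)(n^{1/d}+2)+1\bigr\rceil(n-1).
\]
\end{theorem}

Take $m=2k$ and $n=a+1$, and use $(a+1)^{1/(k-1)}\le a^{1/(k-1)}+1$. For $k\ge2$ this gives
\begin{equation}\label{eq:ramsey}
r(C_{2k},K_{a+1})\le 2(k-1)a^{\frac{k}{k-1}}+6ka.
\end{equation}

The first lemma combines two standard arguments: joining paths at adjacent endpoints, and Berge's exchange argument for maximum independent sets~\cite{Berge}.

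\begin{lemma}\label{lem:ends}
Every nonempty graph $H$ with $\alpha(H)\le a$ has a vertex set $S$ with $1\le|S|\le2a$ and the following property. For every $W\subseteq V(H)\setminus S$ and every matching $M$ of $H[W]$, the graph $H[S\cup W]$ has a path cover that contains the edges of $M$ and has all its endpoints in $S$.
\end{lemma}

\begin{proof}
Let $I_1$ be a maximum independent set of $H$, let $I_2$ be a maximum independent set of $H-I_1$, and put $S=I_1\cup I_2$. An independent set $J$ of $H-S$ has at least $|J|$ neighbours in $I_i$, for $i=1,2$, since otherwise exchanging these neighbours for $J$ would enlarge $I_i$. By Hall's theorem, every such $J$ can be matched into $I_1$, and also into $I_2$.

Among the path covers of $H[W]$ containing $M$, take one with the fewest paths, and give each path a direction. The first vertices form an independent set, since an edge between two of them would merge two paths. The same holds for the last vertices. Extend the paths by matching their first vertices into $I_1$ and their last vertices into $I_2$, and add the remaining vertices of $S$ as one-vertex paths.
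\end{proof}

The second lemma provides the gadget that closes a system of paths into one cycle.

\begin{lemma}\label{lem:router}
Let $D$ be a digraph with $\al(D)\le a$ and minimum outdegree at least $8a$. There is a set $B$ of at most $6a$ vertices, containing distinct vertices $x_1,y_1,\dots,x_{2a},y_{2a}$, with the following property. If $1\le q\le2a$, then any $q$ disjoint paths from $\{x_1,\dots,x_q\}$ to $\{y_1,\dots,y_q\}$ with no internal vertex in $B$ lie on a common cycle whose vertex set is the union of these paths and $B$.
\end{lemma}

\begin{proof}
Put $m=2a$. Any $2a+1$ vertices contain a three-vertex path of $G_2(D)$, because a graph of maximum degree at most one has an independent set containing at least half of its vertices. Start with an arbitrary vertex $u_1=y_1$. For $i=2,\dots,m$, choose a path $x_iy_iu_i$ of $G_2(D)$ among the unused outneighbours of $u_{i-1}$. Finally, let $x_1$ be an unused outneighbour of $u_m$. Fewer than $6a$ vertices are used in total, so more than $2a$ outneighbours are available at each stage. Let $B$ be the set of chosen vertices. By construction,
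\begin{equation}\label{eq:switch}
\text{each of $u_{i-1}$ and $y_i$ sends arcs to both $x_i$ and $u_i$}\qquad(2\le i\le m).
\end{equation}

Given $q$ paths as in the statement, add the one-arc paths $x_iy_i$ for $q<i\le m$. We now perform steps $i=2,\dots,m$. Before step $i$, we have disjoint paths that avoid $u_i,\dots,u_m$, whose first vertices are $x_1,x_i,\dots,x_m$ and whose last vertices are $u_{i-1},y_i,\dots,y_m$, in some order. At least one of $u_{i-1}$ and $y_i$ is not the last vertex of the path starting at $x_i$. Using~\eqref{eq:switch}, join that vertex to $x_i$ and join the other one to $u_i$. This merges two different paths and gives the configuration required for the next step. After step $m$ there is a single path, from $x_1$ to $u_m$, and the arc $u_mx_1$ closes it into the desired cycle.
\end{proof}

\section{A segment-selection lemma}\label{sec:selection}

Throughout this section, $a\ge2$ and $t\ge4$ are integers with $3\nmid t$, and $D$ is a digraph with $\al(D)\le a$. Let $\calC$ be a family of disjoint $t$-cycles of $G=G_2(D)$, and let $R$ be the set of vertices that they do not cover.

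Fix a direction around each $C\in\calC$. A \emph{segment} of $C$ is a path consisting of $t-2$ consecutive vertices of $C$, traversed in this direction. The two vertices it omits form its \emph{retained edge}. Thus $C$ has $t$ segments, and each vertex of $C$ is the first vertex of one segment and the last vertex of one segment. For a family $\calP$ of segments and distinct $s,z\in R$, an $s$--$z$ \emph{route through $\calP$} is a path of $D$ of the form $sP_1\cdots P_nz$, where $n\ge0$ and $P_1,\dots,P_n\in\calP$.

\begin{lemma}\label{lem:selection}
Suppose that $\kappa(D)\ge|R|+448at^3$, and let $T\subseteq R$ with $|T|\le8a$. One can choose a segment from each cycle of $\calC$, and divide the chosen segments into two families $\calP_1$ and $\calP_2$, so that the following holds for $j=1,2$. Whenever $X,Y\subseteq T$ are disjoint and $|X|=|Y|=q\le2a$, there are $q$ disjoint routes through $\calP_j$ from $X$ to $Y$.
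\end{lemma}

\begin{proof}
For each cycle choose a uniformly random segment, put it into $\calP_1$ or $\calP_2$ with equal probability, and \emph{mark} it with probability $1/2$. All these choices are independent. The marks serve only for the analysis.

Fix $j\in\{1,2\}$ and distinct $s,z\in T$. Call a segment \emph{active} if it is marked and belongs to $\calP_j$. A given segment is active with probability $p=1/(4t)$. Put $L=224at^2$, so that
\[
2Lt=448at^3\qquad\text{and}\qquad Lp^2/2=7a.
\]
We search for a route through the active segments. A cycle is \emph{fresh} if its random choices have not yet been looked at. The first claim, which is deterministic, supplies the steps of the search.

\begin{claim}\label{cl:step}
Suppose that all but at most $2L$ cycles of $\calC$ are fresh, and let $A\subseteq V(D)\setminus\{z\}$ contain all outneighbours of $s$. Then some path of $D$ starts in $A$, ends outside $A$, and consists of a segment, or two segments, or a segment followed by $z$. Its segments come from distinct fresh cycles.
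\end{claim}

\begin{proof}
The segments of a cycle $c_0c_1\cdots c_{t-1}c_0$ lead from $c_i$ to $c_{i-3}$, with indices modulo $t$, and $3$ is coprime to $t$. So if a fresh cycle has vertices both inside and outside $A$, one of its segments starts in $A$ and ends outside $A$. We may therefore assume that every fresh cycle is contained in $A$ or disjoint from $A$.

Delete $R\setminus\{s,z\}$ and all cycles that are not fresh. This removes fewer than $|R|+2Lt\le\kappa(D)$ vertices, so an $s$--$z$ path remains, and its internal vertices lie on fresh cycles. Its second vertex is in $A$ and its last vertex is not, so it has an arc $uv$ with $u$ internal, $u\in A$ and $v\notin A$. The cycle containing $u$ lies in $A$; take its segment ending at $u$. If $v=z$, append $z$. Otherwise $v$ lies on a fresh cycle disjoint from $A$, and we append the segment starting at $v$.
\end{proof}

\begin{claim}\label{cl:search}
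The probability that there is no $s$--$z$ route through the active segments is at most $2^ae^{-7a}$.
\end{claim}

\begin{proof}
We run $L$ steps, maintaining an independent set $I$ of $G$, initially $\{s\}$. Every vertex of $I\setminus\{s\}$ will be the last vertex of a path consisting of $s$ followed by active segments of cycles that are no longer fresh.

At each step, let $A$ be the set of vertices with an inneighbour in $I$. If $z\in A$, we have found a route, and we stop. Otherwise choose, by some fixed rule, a path $F$ as in Claim~\ref{cl:step}, and reveal the choices on its one or two cycles. The step is a \emph{success} if the segments of $F$ are active. In that case, since $F$ starts in $A$, it prolongs the path leading to some vertex of $I$. If $F$ ends at $z$, we have found a route, and we stop. If not, we add the last vertex $w$ of $F$ to $I$. This vertex is not already in $I$, because its cycle was fresh, and it has no $G$-neighbour in $I$, because $w\notin A$. After a failure, $I$ is unchanged.

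If the search stops, count all remaining steps as successes, and let $\sigma$ be the total number of successes. Only fresh cycles are tested, so each step succeeds with conditional probability at least $p^2$, whatever happened before. Hence
\[
\E\bigl[2^{-\sigma}\bigr]\le(1-p^2/2)^L\le e^{-7a}.
\]
If there is no route, the search never stops, and at the end $\sigma=|I|-1<a$. By Markov's inequality, this has probability at most $2^ae^{-7a}$.
\end{proof}

Call $(j,s,z)$ \emph{bad} if some set of fewer than $2a$ segments of $\calP_j$ meets every $s$--$z$ route through $\calP_j$. This event does not depend on the marks. Given any choice of $\calP_1,\calP_2$ for which it occurs, fix such a set of segments. With probability at least $2^{-2a}$ none of them is marked, and then there is no $s$--$z$ route through the active segments. By Claim~\ref{cl:search},
\[
\Prob[(j,s,z)\text{ is bad}]\le2^{2a}\cdot2^ae^{-7a}.
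\]
There are at most $2(8a)^2\le2^{7a}$ triples, and $2^{10}<e^7$. So we can choose $\calP_1$ and $\calP_2$ with no bad triple.

Finally, let $j$, $X$ and $Y$ be as in the statement. Form a digraph on $X\cup\calP_j\cup Y$, with an arc from a member of $X\cup\calP_j$ to a different member of $\calP_j\cup Y$ whenever $D$ has an arc from the last vertex of the former to the first vertex of the latter. Its $X$--$Y$ paths correspond to routes through $\calP_j$. If fewer than $q$ of its vertices are deleted, then some $s\in X$ and some $z\in Y$ survive, and so does an $s$--$z$ path, as $(j,s,z)$ is not bad. Menger's theorem now gives $q$ disjoint routes.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:quantitative}]
Put $t=2k$, so that $t\ge4$ and $3\nmid t$, and let
\[
K=r(C_t,K_{a+1})+8a+448at^3.
\]
By~\eqref{eq:ramsey}, $K\le2(k-1)a^{k/(k-1)}+2^{12}k^3a$. It therefore suffices to find a Hamilton cycle in a digraph $D$ with $\al(D)\le a$ and $\kappa(D)\ge K$. Let $G=G_2(D)$.

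Take $B$ and the vertices $x_i,y_i$ from Lemma~\ref{lem:router}. Then take $S$ from Lemma~\ref{lem:ends}, applied to $G-B$, and put $T=B\cup S$. Thus $|T|\le8a$. Let $\calC$ be a maximal family of disjoint $t$-cycles in $G-T$, and let $R\supseteq T$ be the set of vertices not covered by $\calC$. Since $G[R\setminus T]$ contains no $t$-cycle, $|R|\le r(C_t,K_{a+1})+8a$. Hence Lemma~\ref{lem:selection} applies. It gives a segment $P_C$ of each $C\in\calC$ and a division of these segments into $\calP_1$ and $\calP_2$.

Let $W$ be the set of vertices that lie neither in $T$ nor on a chosen segment. The retained edges of the chosen segments form a matching in $G[W]$. By the choice of $S$, the graph $G[S\cup W]$ has a path cover $Q_1,\dots,Q_q$ that contains all these edges and has its endpoints in $S$. In particular, $1\le q\le2a$. Give each $Q_i$ a direction.

By Lemma~\ref{lem:selection}, there are $q$ disjoint routes through $\calP_1$ from $\{x_1,\dots,x_q\}$ to the first vertices of $Q_1,\dots,Q_q$. There are also $q$ disjoint routes through $\calP_2$ from the last vertices of $Q_1,\dots,Q_q$ to $\{y_1,\dots,y_q\}$. These routes and the paths $Q_i$ combine into $q$ disjoint paths from $\{x_1,\dots,x_q\}$ to $\{y_1,\dots,y_q\}$ with no internal vertex in $B$. By the choice of $B$, they extend to a cycle $C^*$ that contains $B$ and no further vertices.

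The cycle $C^*$ traverses every retained edge, and the vertices it misses are exactly those of the segments $P_C$ used by no route. For each such segment, let $uv$ be its retained edge, directed as on $C^*$. Replace this arc by the other $u$--$v$ path around $C$. That path is available in $D$ because $C$ is a cycle of $G$, and its internal vertices are those of $P_C$. After all these replacements we have a Hamilton cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
Let $\lambda=\log a/\log\log a$. For $a\ge3$ we have $\lambda\ge e$ and $\lambda^2\ge\log a$. Choose an integer $k$ with $3\nmid k$ and $\lambda+1\le k\le\lambda+3$. Then $k\le3\lambda$ and $a^{1/(k-1)}\le a^{1/\lambda}=\log a\le\lambda^2$. Theorem~\ref{thm:quantitative} gives
\[
f_2(a)\le6\lambda^3a+27\cdot2^{12}\lambda^3a\le2^{17}\lambda^3a.\qedhere
\]
\end{proof}

Finally, we recover~\cite[Theorem~1.2]{LN}, which is the following bound with an additional positive term on the right-hand side.

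\begin{corollary}
Let $a,k\ge2$ be integers with $3\nmid k$, and let $\ell=\lceil\log_2a\rceil+1$. Then
\[
f_2(a)\le\bigl(2(k-1)a\bigr)^{\frac{k}{k-1}}+2^{18}k^2\ell^2a.
\]
\end{corollary}

\begin{proof}
If $k\le64\ell^2$, compare term by term with Theorem~\ref{thm:quantitative}. Otherwise apply that theorem with some $k'\in\{\ell,\ell+1\}$ not divisible by $3$. Since $a^{1/(k'-1)}\le2$, it gives $f_2(a)\le4\ell a+2^{12}(\ell+1)^3a\le2^{16}\ell^3a\le2^{18}k^2\ell^2a$.
\end{proof}

\end{document}
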